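\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\mass}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\divi}{div}

\title[Stable filtrations and Hermitian-Yang-Mills metrics]{Stable filtrations and Hermitian-Yang-Mills metrics on Calabi-Yau manifolds with singular asymptotic cones}
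\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an affine Calabi-Yau manifold asymptotic to a cone $C$, whose link may be singular and whose Reeb vector may be irregular. We first show that a graded reflexive sheaf of weight zero on $C$ has an admissible conical Hermitian-Yang-Mills metric if and only if it is polystable.

We then prove that an algebraic vector bundle on $M$ with a polystable filtration has a Hermitian-Yang-Mills metric whose growth orders and tangent cone at infinity are those prescribed by the filtration. No rate of convergence of $M$ to $C$ is required. Conversely, a filtration induced by such a metric is semistable. As an application, we find Hermitian-Yang-Mills connections for the non-flat Calabi-Yau metrics on $\Cbb^{2p}$ whose tangent cones are singular along a $p$-plane.
\end{abstract}

\maketitle

\section{Introduction}

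\subsection{Background}
On a compact K\"ahler manifold, a holomorphic vector bundle has a Hermitian-Einstein metric exactly when it is polystable \cite{Don85,UY86}. On a complete Calabi-Yau manifold with maximal volume growth, the corresponding problem is to find a Hermitian-Yang-Mills (HYM) metric with prescribed behaviour at infinity, under a stability condition on the asymptotic cone.

If the cone has a smooth link and the model bundle is locally free along it, one can transplant a conical solution and correct the decaying error, following Bando \cite{Ban93} and Ni-Ren \cite{NR01}. Other existence theorems on noncompact manifolds also start from a reference metric with controlled mean curvature \cite{Sim88,Moc20,ZZZ,Zha22}. A connection on flat $\Cbb^3$ with a more singular behaviour at infinity was constructed by Y.~Li \cite{Li21}.

Many Calabi-Yau manifolds, however, have asymptotic cones with singular links \cite{Li19,Sze19,CR21,BD19}. The existence of metrics with a prescribed singular cone was conjectured by Sun-Zhang \cite{SZ23}, and a proof has recently been announced \cite{Pre26}. In this setting one has in general no model for the base metric near the singular rays, and even less for the bundle. The purpose of this paper is to solve the existence problem for bundles without such models.

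\subsection{Stability and conical metrics}
Let $M\subset\Cbb^N$ be a smooth irreducible affine variety of dimension $n\geq2$, and let $R=\Cbb[M]$. Positive weights $\xi_1,\dots,\xi_N$ define dilations $\delta_t(z)=(t^{\xi_a}z_a)$ and a degree on $R$, namely the least weighted degree of a polynomial representative. We assume that $R_C:=\gr R$ is a normal domain. The variety $C=\operatorname{Spec}R_C\subset\Cbb^N$ is the limit of $M_t:=\delta_t^{-1}M$ as $t\to\infty$.

Let $\omega_C$ be a Calabi-Yau cone metric on $C$ with radius function $r$ and dilations $\delta_t$. In particular $C$ is klt, and $\omega_C^n$ is the measure defined by a trivialization of a multiple of $K_C$.

\begin{defn}\label{def_asymptotic}
A complete Ricci-flat K\"ahler metric $\omega$ on $M$ with maximal volume growth is \emph{asymptotic to} $(C,\omega_C)$ if the convergence $M_t\to C$ in $\Cbb^N$ realizes a pointed Gromov-Hausdorff convergence $(M_t,t^{-2}\delta_t^*\omega)\to(C,\omega_C)$, which is smooth on compact subsets of $C_{\reg}$.
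\end{defn}

We fix such a metric throughout. Let $B_\rho\subset C$ and $B^t_\rho\subset M_t$ be the balls of radius $\rho$ about the vertex and the base point. For a measure $\mu$ on $C_{\reg}$, put
\[
\mass{\mu}:=\mu(B_1)\Big/\int_{B_1}\Delta\log r^2 .
\]
A homogeneous divisor $Z$ defines a measure $\mu_Z$, equal to $\Delta\log|\zeta|^2$ wherever $\zeta$ is a local equation. We set $\nu(Z)=\mass{\mu_Z}$, and we will see that $\nu(\divi f)=\deg f$. Up to a dimensional constant, $\nu(Z)$ is a ratio of generalized Lelong numbers, so it depends on the weights but not on $\omega_C$ \cite[III.7]{Dem}.

Let $F$ be a finitely generated torsion-free $\Rbb$-graded $R_C$-module of rank $k$. Its \emph{weight} is
\[
w(F):=\deg\sigma-\nu(\divi\sigma),
\]
where $\sigma$ is any homogeneous non-torsion element of $\Lambda^kF$. After shifting the grading we may suppose that $w(F)=0$. Then $F$ is \emph{stable} (resp.\ \emph{semistable}) if $w(S)>0$ (resp.\ $w(S)\geq0$) for all graded submodules $S$ of rank $1,\dots,k-1$. A reflexive module is \emph{polystable} if it is a direct sum of stable modules of weight zero.

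A metric on $F$ means a smooth Hermitian metric over the locus where $C$ is smooth and $F$ is locally free. It is \emph{HYM} if its mean curvature vanishes, and \emph{conical} if it is invariant under the action of $\delta_t$ given by the grading. It is \emph{admissible} if every element of $F$ and of $F^*$ has bounded norm on bounded sets.

\begin{thmx}\label{main_cone}
A graded reflexive module of weight zero on $C$ has an admissible conical HYM metric if and only if it is polystable.
\end{thmx}

\begin{rmk}
For vector bundles over a smooth link, see Biswas-Schumacher \cite{BiS10} and Baraglia-Hekmati \cite{BH22}. For reflexive sheaves on compact K\"ahler manifolds and normal varieties, see \cite{BS94,Che22,CGN23}.
\end{rmk}

\subsection{Filtrations and Hermitian-Yang-Mills metrics}
Let $E$ be an algebraic vector bundle of rank $k$ on $M$, and let $\Gamma$ be its module of sections. Generators $u_l$ of $\Gamma$ and real numbers $d_l$ define a function
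\[
\deg s:=\min\Big\{\max_l(\deg f_l+d_l)\ :\ s=\sum f_lu_l\Big\}.
\]
We call it a \emph{filtration} if $\gr\Gamma$ is torsion-free, that is, if $\deg(fs)=\deg f+\deg s$. The dual module $\Gamma^*$ is given the degree $\deg\phi=\max_{s\neq0}(\deg\phi(s)-\deg s)$. We put
\[
F:=(\gr\Gamma)^{**},
\]
and we add a constant to the filtration so that $w(F)=0$.

For a Hermitian metric $H$ on $E$, the \emph{growth order} of a section is
\[
d_H(s):=\limsup_{t\to\infty}\frac{\log\sup_{B(t)}|s|_H}{\log t},
\]
where $B(t)\subset M$ is the ball of radius $t$. We say that $H$ \emph{induces} the filtration if $d_H=\deg$ on both $\Gamma$ and $\Gamma^*$.

\begin{thmx}\label{main_manifold}
Let $E$ be a filtered algebraic vector bundle on $(M,\omega)$.
\begin{enumerate}
\item If $F$ is polystable, then $E$ has a HYM metric $H$ inducing the filtration. Moreover, every sequence $t\to\infty$ has a subsequence along which $\delta_t^*(E,H)$ converges to $F$ with the metric of Theorem \ref{main_cone}. The convergence is smooth on the locus where $C$ is smooth and $\gr\Gamma$ is locally free.
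\item If some HYM metric induces the filtration, then $F$ is semistable.
\end{enumerate}
\end{thmx}

Let us comment on the statement and its proof.
\begin{itemize}
\item There is no restriction on the singularities of $F$ or of the link, and $F$ may have several isomorphic summands.
\item We do not decide the case where $F$ is semistable but not polystable. Definition \ref{def_asymptotic} also requires that $M$ reaches its cone by a single weighted scaling, whereas Donaldson-Sun theory \cite{DS17} allows two steps.
\item The relation between growth orders of sections and tangent cones comes from the local theory of Chen-Sun \cite{CS20}. Jacob-S\'a Earp-Walpuski \cite{JSW18} compared a solution with a polystable cone at an isolated singularity. The proof by compactness, one scale at a time, follows a pattern used for Calabi-Yau metrics by Sz\'ekelyhidi \cite{Sze20} and Chiu-Sz\'ekelyhidi \cite{ChS23}.
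\item We control a metric through a single subharmonic function, built from sections of $E$ and of $\det E^*$. The mean value inequality then replaces all analysis near the singular set. In the absence of a rate, the solution can drift along the automorphisms of $F$. This drift is compensated by a degree argument.
\end{itemize}

Here is a concrete consequence.

\begin{corx}\label{main_example}
Let $p\geq3$. Endow $\Cbb^{2p}$ with the Calabi-Yau metric of \cite{Sze19,CR21} asymptotic to $\Cbb\times\{\sum_{i=1}^px_iy_i=0\}$. There is a HYM connection of rank $p$ on $\Cbb^{2p}$ whose tangent cone at infinity is a stable reflexive sheaf that fails to be locally free along a $p$-plane.
\end{corx}

\subsection{Organization}
Section \ref{sec_general} collects the analytic tools, and Theorem \ref{main_cone} is proved in Section \ref{sec_A}. Section \ref{sec_blowdown} studies blow-downs of filtered bundles. Section \ref{sec_B} contains the proof of Theorem \ref{main_manifold}, and Section \ref{sec_example} that of Corollary \ref{main_example}.

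\section{Subharmonic functions and Hermitian-Yang-Mills metrics}\label{sec_general}

\subsection{Generalities on asymptotic cones}
The letter $c$ denotes a positive constant that may change from line to line. We use the following known facts.

\begin{prop}\label{prop_facts}
With constants independent of $t$ and $\rho$, the following hold.
\begin{enumerate}
\item \cite{LS84,SC92} A subharmonic function $u\geq0$ on $B^t_{2\rho}$ satisfies $\sup_{B^t_\rho}u\leq c\rho^{-2n}\int_{B^t_{2\rho}}u$. A subharmonic function $u\leq0$ on $B^t_2$ satisfies $\int_{B^t_1}|u|\leq c\,|\sup_{B_1^t}u|$. The Euclidean Sobolev inequality holds on $M$, hence for functions with compact support in $C_{\reg}$.
\item \cite{CC97} $\vol B^t_\rho\to\vol B_\rho$.
\item \cite{CCT02,DS17} The set $C\setminus C_{\reg}$ has Hausdorff dimension at most $2n-4$.
\end{enumerate}
\end{prop}

For $0\neq f\in R$, write $f_t=t^{-\deg f}\delta_t^*f$. These functions converge to the nonzero initial form of $f$. So $f$ has growth order $\deg f$, and (1) gives
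\begin{equation}\label{eq_logf}
\int_{B^t_1}\big|\log|f_t|\big|\leq c\qquad\text{for large }t.
\end{equation}
Since $C$ is klt, we also have $\log|f|\in L^q_{\mathrm{loc}}(C)$ for all $q<\infty$ and all $0\neq f\in R_C$.

From now on, $C^\circ\subset C_{\reg}$ denotes the complement of a homogeneous subvariety $\Sigma\ni0$ of codimension at least two. We enlarge $\Sigma$ when convenient.

\begin{lem}\label{lem_remove}
Let $u$ be subharmonic on $C^\circ\cap B_2$.
\begin{enumerate}
\item If $u_+\in L^6$, then $\sup_{C^\circ\cap B_1}u\leq c\int_{B_2}u_+$.
\item If $u\in L^6$, then $\int_{C^\circ}\eta\,\Delta u=-\int\nabla u\cdot\nabla\eta$ for every Lipschitz function $\eta$ with compact support in $B_1$.
\item If moreover $u\circ\delta_t=u+a\log t^2$, then $\mass{\Delta u|_{C^\circ}}=a$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $\Sigma$ has zero $(2n-3)$-dimensional measure. Covering it by small balls gives Lipschitz functions $0\leq\chi_j\leq1$, vanishing near $\Sigma\cap\overline{B_2}$ and tending to $1$ on $C^\circ$, with $\|\nabla\chi_j\|_{L^3}\to0$.

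For (1), we have $\int u_+^2|\nabla\chi_j|^2\to0$. Caccioppoli's inequality then shows that $u_+$ is locally a $W^{1,2}$-limit of functions supported in $C^\circ$. Moser iteration with the Sobolev inequality gives the estimate.

For (2), we may assume $u\leq0$ on $B_1$. As $1-u$ is positive and superharmonic, $\int\zeta^2|\nabla\log(1-u)|^2\leq4\int|\nabla\zeta|^2$ for $\zeta$ with compact support in $C^\circ\cap B_1$. Using the $\chi_j$, we get $\nabla\log(1-u)\in L^2_{\mathrm{loc}}(B_1)$, and so $\nabla u\in L^{3/2}_{\mathrm{loc}}(B_1)$ by H\"older's inequality. Now test $\Delta u$ against $\chi_j\eta$ and let $j\to\infty$.

For (3), take $\eta$ radial in (2). The right-hand side is then the same for $u$ and for $a\log r^2$.
\end{proof}

In particular $\nu(\divi f)=\deg f$, and $w$ is well defined.

\subsection{Hermitian-Yang-Mills metrics}
Let $\Theta(H)$ be the mean curvature of $H$, normalized so that $\Theta(H)=-\Delta\log|s|_H^2$ for a holomorphic frame $s$ of a line bundle. We write $|\Theta|$ for its operator norm. The pointwise distance $\dist(H,K)$ between two metrics is the operator norm of $\log(K^{-1}H)$. For holomorphic sections $s_j$, we have the weak inequalities
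\begin{equation}\label{eq_sub}
\Delta\log\sum|s_j|_H^2\geq-|\Theta(H)|,\qquad
\Delta\dist(H,K)\geq-|\Theta(H)|-|\Theta(K)|.
\end{equation}
The first is Bochner's formula. To get the second, apply the first to the identity maps between the $p$-th symmetric powers, divide by $p$ and let $p\to\infty$.

Let $S$ be a subbundle with orthogonal projection $\pi$, and let $\sigma$ be a section of $\det S$ with divisor $Z$. With the matching normalization of norms, the Chern-Weil formula reads
\begin{equation}\label{eq_CW}
\Delta\log|\sigma|_H^2=\mu_Z-\tr(\pi\Theta(H))+|\delb\pi|^2.
\end{equation}

\begin{thm}[\cite{Don92,Zha05}]\label{thm_dirichlet}
On a compact connected Hermitian manifold with nonempty smooth boundary, a holomorphic vector bundle has a unique HYM metric with given smooth boundary values.
\end{thm}

We also use the interior estimate: HYM metrics that are uniformly bounded above and below in holomorphic frames are precompact in $C^\infty_{\mathrm{loc}}$. This remains true for smoothly converging base metrics; see \cite{BS94} or \cite[Section 3]{ZZZ}.

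\begin{rmk}\label{rmk_bounded}
For an admissible HYM metric on $F$, any algebraic section $\tau$ of a tensor bundle of $F|_{C^\circ}$ is bounded on bounded sets. Indeed, for some $0\neq f\in R_C$, the section $f\tau$ is a sum of products of elements of $F$ and $F^*$. So $\log|\tau|\leq c-\log|f|$, and Lemma \ref{lem_remove}(1) applies. Pairing with a dual section shows that $\log|\tau|\in L^6_{\mathrm{loc}}$ if $\tau\neq0$.
\end{rmk}

\section{Proof of Theorem \ref{main_cone}}\label{sec_A}

\subsection{Necessity}
Let $H$ be an admissible conical HYM metric, and let $S\subset F$ be a saturated graded submodule. It is a subbundle outside codimension two. By \eqref{eq_CW}, Remark \ref{rmk_bounded} and Lemma \ref{lem_remove}(3),
\[
w(S)=\mass{|\delb\pi|^2}\geq0.
\]
If equality holds, then $\pi$ is holomorphic and dilation invariant. By reflexivity it is an endomorphism of $F$ of degree zero, so $F=S\oplus S^\perp$. Polystability follows by induction on the rank.

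\subsection{The reference metric}
For the converse, we may assume that $F$ is stable. In the rest of this section, integrals are taken over $L^\circ=C^\circ\cap\{r=1\}$. The cutoff functions in the proof of Lemma \ref{lem_remove} can be constructed on the link in the same way.

\begin{lem}\label{lem_reference}
There are a conical metric $K$ on $F$ and a smooth dilation invariant function $\psi\leq0$ on $C^\circ$ with the following properties.
\begin{enumerate}
\item $\tr\Theta(K)=0$ and $|\Theta(K)|\leq2\Delta\psi+cr^{-2}$.
\item $\psi\in L^6(L^\circ)$ and $\int(1+|\psi|)|\Theta(K)|<\infty$.
\item For each $u$ in $F$ or $F^*$, we have $\log|u|_K^2\leq c-\psi$ on $L^\circ$.
\item $w(S)=\mass{|\delb\pi|^2-\tr(\pi\Theta(K))}$ for every saturated graded $S\subset F$.
\end{enumerate}
\end{lem}

\begin{proof}
Take homogeneous generators $u_1,\dots,u_m$ of $F$, of degrees $e_j$. Let $K'$ be the quotient of the metric $\operatorname{diag}(r^{2e_j})$ on $\mathcal O^m$. Curvature increases in quotients, and $\Delta\log r^2$ is a positive multiple of $r^{-2}$, so $\Theta(K')\geq-cr^{-2}$. All elements of $F$ and $F^*$ are $K'$-bounded on $L^\circ$.

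Let $h_\alpha$ be homogeneous generators of $(\Lambda^kF)^*$, and put
\[
\psi=\log\sum_\alpha r^{-2\deg h_\alpha}|h_\alpha|^2_{K'}=\log\sum_af_a\bar f_a\,r^{-2\deg f_a},
\]
where the $f_a$ are the nonzero functions $h_\alpha(u_{i_1}\wedge\dots\wedge u_{i_k})$. They have no common zero in $C^\circ$. After subtracting a constant, $\psi\leq0$, and clearly $\psi\in L^6$. The first expression gives $\Delta\psi\geq\tr\Theta(K')-cr^{-2}$, whence
\begin{equation}\label{eq_Kprime}
|\Theta(K')|\leq\Delta\psi+cr^{-2}.
\end{equation}
The second gives $|\Delta\psi|\leq c(1+|d[f]|^2)$ on $\{1\leq r\leq2\}$, where $[f]$ is the rational map to projective space defined by the $f_a$.

On a resolution of $C$ and of this map, $[f]^*\omega_{FS}$ is smooth and $\omega_C$ has bounded local potentials. By the Chern-Levine-Nirenberg inequality \cite[III.3.11]{Dem}, plurisubharmonic functions are locally integrable against $[f]^*\omega_{FS}\wedge\omega_C^{n-1}$. Therefore
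\[
\int(1+|\psi|)|\Delta\psi|<\infty.
\]

Next we prove (4) for $K'$. Let $\sigma$ be a homogeneous non-torsion element of the top exterior power of $S$, with a homogeneous lift $\tilde\sigma$ to the exterior algebra of $R_C^m$. Let $\tau$ be the wedge product of $m-k$ independent homogeneous relations between the $u_j$. Then $|\sigma|_{K'}=|\tilde\sigma\wedge\tau|/|\tau|$. The logarithms of the numerator and denominator are in $L^6_{\mathrm{loc}}$, and they become subharmonic after adding a multiple of $\log r^2$. So Lemma \ref{lem_remove}(3) and \eqref{eq_CW} give (4). For $S=F$, we obtain $\int\tr\Theta(K')=0$.

It remains to remove the trace. Let $W$ be the closure of $C_c^\infty(L^\circ)$ in $W^{1,2}$. It contains the constants. Testing $\Delta\psi$ against $\chi_j^2\psi$ shows that it also contains $\psi$. By the Sobolev inequality and the finiteness of the volume, $W$ embeds compactly in $L^2$. As $L^\circ$ is connected, the Poincar\'e inequality holds on $W$. By \eqref{eq_Kprime},
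\[
\int|v||\Theta(K')|\leq\|\nabla v\|_{L^2}\|\nabla\psi\|_{L^2}+c\|v\|_{L^1},\qquad v\in W.
\]
Hence there is a smooth $\varphi\in W$ with $k\Delta\varphi=\tr\Theta(K')$. The functions $\psi\pm\varphi\in W$ have Laplacian bounded below, so they are bounded above by Moser iteration. Thus $|\varphi|\leq c-\psi$. Since $\int\Delta\varphi=0$, the metric $K=e^\varphi K'$ has all the required properties.
\end{proof}

\subsection{Sufficiency}
We solve Dirichlet problems on an exhaustion, as in Mochizuki \cite{Moc20}, and apply the argument of Uhlenbeck-Yau and Simpson.

Exhaust $L^\circ$ by smooth compact domains $L_j$. The quotient of the cone over $L_j$ by $\delta_2$ is a compact complex manifold with boundary. The metric $r^{-2}\omega_C$ on it is Gauduchon, because $r^{2-2n}$ is harmonic. Theorem \ref{thm_dirichlet} gives a HYM metric $H_j=Ke^{s_j}$ with $s_j=0$ on the boundary. It is conical by uniqueness, and $\tr s_j=0$.

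Extend $s_j$ by zero and put $l_j=\int|s_j|$, where $|s_j|=\dist(H_j,K)$. By \eqref{eq_sub}, the function $|s_j|+2\psi+c\log r^2$ is subharmonic on $C^\circ$. Lemma \ref{lem_remove}(1) gives
\begin{equation}\label{eq_sj}
|s_j|\leq c(1+l_j)-2\psi.
\end{equation}
If a subsequence of $l_j$ is bounded, then the $H_j$ subconverge to a conical HYM metric. It is admissible by \eqref{eq_sj}, Lemma \ref{lem_reference}(3) and Lemma \ref{lem_remove}(1), and we are done.

Suppose that $l_j\to\infty$, and put $v_j=s_j/l_j$. With $\Psi(a,b)=(e^{b-a}-1)/(b-a)$, the integral identity for the Dirichlet problem on a Gauduchon manifold \cite[Proposition 2.6]{ZZZ} is
\[
\int\tr(\Theta(K)v_j)+l_j\int\big(\Psi(l_jv_j)\delb v_j,\delb v_j\big)_K=0.
\]
By \eqref{eq_sj}, we have $|v_j|\leq c-2\psi/l_j$. So the first term is bounded, by Lemma \ref{lem_reference}(2), and the $v_j$ are bounded in $W^{1,2}_{\mathrm{loc}}$. A subsequence converges weakly and almost everywhere to a bounded trace-free endomorphism $v$. By dominated convergence, $\int|v|=1$ and the first term converges.

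As $l\to\infty$, the function $l\Psi(la,lb)$ increases to $1/(a-b)$ if $a>b$, and to $+\infty$ otherwise. Lower semicontinuity on compact subsets gives
\[
\int\tr(\Theta(K)v)+\int\big(\Phi(v)\delb v,\delb v\big)_K\leq0
\]
for all smooth $\Phi>0$ such that $\Phi(a,b)<1/(a-b)$ when $a>b$.

We now use \cite[Lemmas 5.5--5.7]{Sim88}, whose proofs need only this inequality and $\Theta(K)\in L^1$. The eigenvalues $\lambda_1<\dots<\lambda_q$ of $v$ are constant. The projections $\pi_\alpha$ onto the sums of the first $\alpha$ eigenspaces are weakly holomorphic subbundles, and
\begin{equation}\label{eq_destab}
\sum_{\alpha<q}(\lambda_{\alpha+1}-\lambda_\alpha)\mass{|\delb\pi_\alpha|^2-\tr(\pi_\alpha\Theta(K))}\leq0.
\end{equation}
Here $q\geq2$, since $v$ is nonzero and trace-free. By \cite{UY86}, each $\pi_\alpha$ defines a saturated coherent analytic subsheaf of $F|_{C^\circ}$, which is dilation invariant.

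This subsheaf is algebraic. Indeed, take $k$ independent homogeneous elements of $F$ as a generic frame. The ratios of the Pl\"ucker coordinates of the subsheaf are homogeneous meromorphic functions on $C^\circ$. They extend to $C$ by Levi's theorem. The ideal of denominators of such a function at the vertex is closed and dilation invariant, so it contains a nonzero homogeneous polynomial. The function is therefore rational.

Thus $\pi_\alpha$ comes from a saturated graded submodule $S_\alpha$. By \eqref{eq_destab} and Lemma \ref{lem_reference}(4), some $w(S_\alpha)$ is nonpositive. This contradicts stability, and Theorem \ref{main_cone} is proved. \qed

\section{Filtrations and blow-downs}\label{sec_blowdown}

\subsection{Solutions at bounded distance from a cone}
Let $F$ be polystable, and let $H_0$ be a metric given by Theorem \ref{main_cone}. Let $\Acal$ be the algebra of endomorphisms of $F$ of degree zero.

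For $b\in\Acal$, the function $|b|^2$ is bounded and dilation invariant, with $\Delta|b|^2=2|\nabla b|^2$. By Lemma \ref{lem_remove}(3), $b$ is parallel. Conversely, a parallel endomorphism over $C^\circ\cap B_1$ is holomorphic and extends to $B_1$. Its norm is constant, so its lowest homogeneous component has degree zero. Subtracting this component, we see that it belongs to $\Acal$.

Hence $\Acal$ is a finite-dimensional $C^*$-algebra. Let $\Pcal$ be its cone of positive invertible elements. Each $q\in\Pcal$ defines a conical HYM metric $H_0q=H_0(q\,\cdot,\cdot)$, isomorphic to $H_0$. We put $\dist(q,q')=\dist(H_0q,H_0q')$. The closed balls $\{q':e^{-L}q\leq q'\leq e^Lq\}$ for this distance are compact and convex.

\begin{lem}\label{lem_flat}
Given $\Lambda,\varepsilon>0$, there is $\theta_0>0$ with the following property. If $H$ is a HYM metric on $F$ over $C^\circ\cap B_1$ with $\dist(H,H_0)\leq\Lambda$, then there is $q\in\Pcal$ with $\dist(H,H_0q)\leq\varepsilon$ on $C^\circ\cap B_{\theta_0}$.
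\end{lem}

\begin{proof}
Put $b=H_0^{-1}H$. The function $\tr b$ is bounded, and $\Delta\tr b\geq c^{-1}|\nabla b|^2$ with $c=c(\Lambda)$ \cite[Lemma 3.1]{Sim88}. Apply Lemma \ref{lem_remove}(2) with $\eta$ equal to $\min(r^{2-2n},T)$ times a fixed radial cutoff. The total variation of $r^{2n-1}\eta'(r)$ is bounded independently of $T$. Integrating by parts in $r$ and letting $T\to\infty$, we get $\int_{B_{1/2}}r^{2-2n}|\nabla b|^2\leq c$. Since $n\geq2$, this implies
\[
\int_0^{1/2}\Big(\rho^{2-2n}\int_{B_\rho}|\nabla b|^2\Big)\frac{d\rho}{\rho}\leq c.
\]
If the lemma fails for a sequence $\theta_0\to0$, we can therefore choose radii $\rho\in[2\theta_0,1/2]$ at which the quantity in parentheses tends to zero. Rescale $B_\rho$ to $B_1$. The metrics subconverge on $C^\circ\cap B_1$, hence in $L^1$, to some $H_0q$. By \eqref{eq_sub} and Lemma \ref{lem_remove}(1), the convergence is uniform on $C^\circ\cap B_{1/2}$. This is a contradiction.
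\end{proof}

\subsection{Rescaled sections}\label{subsec_sections}
Now let $E$ be a filtered bundle with $F=(\gr\Gamma)^{**}$. Let $C^\circ$ be the locus, away from the vertex, where $C$ is smooth and $\gr\Gamma$ is locally free. If $F$ is not polystable, we take $\Acal=\Cbb$ in this subsection. Put $E_t=\delta_t^*E$, and $s_t=t^{-\deg s}\delta_t^*s$ for $0\neq s\in\Gamma$.

The algebra $\Acal$ need not preserve $\gr\Gamma$. However, if $\mathfrak a$ is the annihilator of $F/\gr\Gamma$, then $\mathfrak aF\subset\gr\Gamma$ is $\Acal$-stable and equals $F$ on $C^\circ$. Choose a finite-dimensional graded $\Acal$-stable subspace $V$ generating $\mathfrak aF$. Give $V$ an inner product for which the grading is orthogonal and $\Acal$ acts as a $*$-algebra. Let $v_1,\dots,v_m$ be a homogeneous orthonormal basis, of degrees $e_j$, and let $s_j\in\Gamma$ have initial form $v_j$. Define
\[
S_t:V\to H^0(M_t,E_t),\qquad S_tv_j=(s_j)_t.
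\]
For a set $I$ of $k$ indices, write $v_I$ and $s_I$ for the wedge products, and $e_I=\sum_{j\in I}e_j$. Fix a nonzero algebraic section $h$ of $\det E^*$, and put
\[
a=\max_I\big(\deg h(s_I)-e_I\big),\qquad h_t=t^{-a}\delta_t^*h.
\]
For $g\in\Acal$, we denote by $\det g$ its determinant on $F$, which is a constant.

The metric need not converge at any rate, but the algebraic data do. This allows us to twist by large automorphisms.

\begin{lem}\label{lem_frames}
There is $\kappa>0$ such that the following hold as $t\to\infty$, uniformly for invertible $g\in\Acal$ with $\|g^{\pm1}\|\leq t^{\kappa/2}$.
\begin{enumerate}
\item Near each point of $C^\circ$, the variety $M_t$ is a holomorphic graph over $C$. There is a holomorphic frame of $E_t$ in which $S_tg$ has matrix $\Pi+O(t^{-\kappa})$, where $\Pi$ is the matrix of $V\to F$ in a fixed frame. For $g=1$ the frame consists of some of the $S_tv_j$, and in it each $s_t$ converges to the initial form of $s$ at a polynomial rate.
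\item There are a nonzero $h_\infty\in(\Lambda^kF)^*$ of degree $a$ and polynomials $f_I$ restricting to $h_\infty(v_I)$ on $C$, such that
\[
(\det g)^{-1}\,h_t\big(\Lambda^k(S_tg)v_I\big)=f_I+O(t^{-\kappa})\quad\text{on }B_2^t.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $x\in C^\circ$, and choose $I$ so that $(v_j)_{j\in I}$ is a frame at $x$. There is $f\in R$ whose initial form is nonzero at $x$ and multiplies $\gr\Gamma$ into the span of this frame. For the generators $u_l$ defining the filtration, we can then write
\[
fu_l=\sum_{j\in I}a_{lj}s_j+\sum_{l'}b_{ll'}u_{l'},
\]
where the terms of the first sum have degree at most $\deg(fu_l)$ and those of the second have strictly smaller degree. After rescaling, the matrix $b$ is $O(t^{-\kappa_0})$ for some $\kappa_0>0$. We can thus solve for the $(u_l)_t$ near $x$. The $s_j$, $j\in I$, are independent because their initial forms are, so they give a frame.

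The ideal of $C$ consists of sums of initial forms of equations of $M$. By the implicit function theorem, $M_t$ is a graph of size $O(t^{-\kappa_0})$ over $C$ near $x$, after decreasing $\kappa_0$. Finitely many $f$ suffice to cover $C^\circ$, so $\kappa_0$ can be chosen independent of $x$. In particular $S_t$ has matrix $\Pi_t=\Pi+O(t^{-\kappa_0})$.

Let $\hat g$ be the matrix of $g$ on $F$. Then $\Pi g=\hat g\Pi$ and $|\hat g^{\pm1}|\leq c\|g^{\pm1}\|$. Hence
\[
\hat g^{-1}\Pi_tg=\Pi+O(\|g\|\|g^{-1}\|t^{-\kappa_0}),
\]
which gives (1) for small $\kappa$.

By the definition of $a$, the functions $h_t(\Lambda^kS_tv_I)$ converge at a polynomial rate to polynomials $f_I$ that do not all vanish on $C$. By (1), the $f_I$ define a functional $h_\infty$ on $\Lambda^kF$. The identity $h_\infty\circ\Lambda^kg=(\det g)h_\infty$ holds on $C$. On $\Cbb^N$ it therefore holds up to polynomials in a fixed finite-dimensional subspace of the ideal of $C$, with coefficients $O(\|g\|^k)$. Such polynomials are $O(\|g\|^kt^{-\kappa_0})$ on $B_2^t$, after decreasing $\kappa_0$ again. Since $|\det g|^{-1}\leq\|g^{-1}\|^k$, we may take $\kappa=\kappa_0/2k$.
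\end{proof}

\subsection{Compactness}
Assume again that $F$ is polystable, and put
\[
\Pcal_t=\{P\in\Pcal:\dist(P,1)\leq\kappa\log t\}.
\]
We use the same letter for a metric on $E$ and its pullback to $E_t$. For a HYM metric $H$ over $B_1^t$ and $P=gg^*\in\Pcal$, define
\[
Q_t(H,P):=\sup_{B_1^t}\Big(\sum_j|S_tgv_j|_H^2+\frac{|h_t|_H^2}{\det P}\Big).
\]
The function in parentheses is subharmonic. Its first term is linear in $P$ and its second is convex in $P$. So $Q_t(H,\cdot)$ is convex.

\begin{prop}\label{prop_compact}
For every $A$ there is $\Lambda=\Lambda(A)$ with the following property. Suppose that $t_i\to\infty$, that $P_i=g_ig_i^*\in\Pcal_{t_i}$, and that $Q_{t_i}(H_i,P_i)\leq A$. Then along a subsequence, the Gram matrices of the sections $S_{t_i}g_iv_j$ converge smoothly on $C^\circ\cap B_1$ to the Gram matrix of the $v_j$ for a HYM metric $H_\infty$ on $F$. Moreover,
\[
\dist(H_\infty,H_0)\leq\Lambda\quad\text{on }C^\circ\cap B_{1/2}.
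\]
\end{prop}

\begin{proof}
Work in the frames of Lemma \ref{lem_frames}(1). The first term of $Q$ bounds the matrices $H_i$ from above. By Lemma \ref{lem_frames}(2), the second term bounds $\det H_i$ from below wherever $h_\infty\neq0$. Since $\log\det H_i$ is harmonic, Harnack's inequality extends the lower bound to all compact subsets of $C^\circ\cap B_1$. The interior estimate gives a limit $H_\infty$, and
\[
\sum|v_j|_{H_\infty}^2+|h_\infty|^2_{H_\infty}\leq A.
\]
Let $K_V$ be the quotient metric of $V\to F$, and put $|f|^2=\sum|f_I|^2$. The endomorphism $K_V^{-1}H_\infty$ has trace at most $A$ and determinant at least $|f|^2/A$. By Remark \ref{rmk_bounded}, similar bounds hold for $H_0$. Thus
\[
\dist(H_\infty,H_0)\leq c(A)+c\,\big|\log|f|\big|.
\]
The left-hand side is subharmonic, so Lemma \ref{lem_remove}(1) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main_manifold}}\label{sec_B}

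In the first three subsections, $F$ is polystable.

\subsection{Passing from one scale to the next}

\begin{lem}\label{lem_start}
There is $A_1$ such that, for all large $t$, there are HYM metrics $H_P$ over $B_1^t$, indexed by $P\in\Pcal_t$, with $Q_t(H_P,P)\leq A_1$. They depend continuously on $P$ for the uniform distance.
\end{lem}

\begin{proof}
Choose a smooth domain $\Omega$ with $B_1^t\subset\Omega\Subset B_2^t$, and any smooth metric $K$ on $E_t$. For $P=gg^*$, define a metric $K_P$ through its dual norm
\[
|\phi|^2_{K_P}=\sum_j|\phi(S_tgv_j)|^2+\varepsilon|\phi|_K^2.
\]
Then $\sum|S_tgv_j|^2_{K_P}\leq k$. As $\varepsilon\to0$, the function $|h_t|^2_{K_P}$ tends to $\sum_I|h_t(\Lambda^k(S_tg)v_I)|^2$, uniformly on $\overline\Omega\times\Pcal_t$. By Lemma \ref{lem_frames}(2), we can choose $\varepsilon=\varepsilon(t)$ so that $|h_t|^2_{K_P}/\det P\leq c$, with $c$ independent of $t$.

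Let $H_P$ be the HYM metric on $\Omega$ with boundary values $K_P$. The bound and the continuity both follow from the maximum principle.
\end{proof}

Let $c_0$ be the constant in the mean value inequality of Proposition \ref{prop_facts}(1). We fix
\[
A>\max\Big(A_1,\ c_0e^k\int_{B_2}\Big(\sum|v_j|^2_{H_0}+|h_\infty|^2_{H_0}\Big)\Big),\qquad\Lambda=\Lambda(A),\qquad L=\Lambda+2.
\]
Let $\theta_0\leq1$ be given by Lemma \ref{lem_flat} for this $\Lambda$ and $\varepsilon=1$. Fix $\theta\leq\theta_0/4$ so small that
\begin{equation}\label{eq_theta}
L\leq\kappa\log(1/\theta).
\end{equation}

\begin{prop}\label{prop_step}
There is $T\geq1$ with the following property. If $t\geq T$, $P\in\Pcal_t$ and $Q_t(H,P)\leq A$, then there is $P'\in\Pcal$ with
\[
\dist(P,P')<L,\qquad Q_{\theta t}(H,P')<A.
\]
\end{prop}

\begin{proof}
Otherwise, take counterexamples with $t_i\to\infty$ and $P_i=g_ig_i^*$, and apply Proposition \ref{prop_compact}. By Lemma \ref{lem_flat}, there is $q\in\Pcal$ with $\dist(H_\infty,H_0q)\leq1$ on $C^\circ\cap B_{2\theta}$. In particular $\dist(q,1)\leq\Lambda+1$. Put $P_i'=g_iq^{-1}g_i^*$, so that $\dist(P_i,P_i')<L$.

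Let $u_i$ be the subharmonic function whose supremum is $Q_{\theta t_i}(H_i,P_i')$. It is defined on $B_2^{\theta t_i}$, and is bounded there independently of $i$, because $Q_{t_i}(H_i,P_i)\leq A$. Since $H_0$ is conical, the $u_i$ converge on $C^\circ\cap B_2$ to a function which is at most
\[
e^k\Big(\sum|v_j|^2_{H_0}+|h_\infty|^2_{H_0}\Big).
\]
By Proposition \ref{prop_facts}(2), their integrals converge as well. The mean value inequality and the choice of $A$ give $Q_{\theta t_i}(H_i,P_i')<A$ for large $i$, a contradiction.
\end{proof}

\subsection{Construction of the metric}
Enlarge $T$ so that Lemma \ref{lem_start} applies, and put $t_j=T\theta^{-j}$. We would like to iterate Proposition \ref{prop_step} from a large scale $t_J$ down to $t_0$. The sets $\Pcal_{t_j}$ shrink along the way, so the initial parameter has to be chosen with care.

\begin{prop}\label{prop_shoot}
For every $J$, there are a HYM metric $H$ over $B(t_J)$ and elements $P_0,\dots,P_J$ of $\Pcal$ such that
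\begin{equation}\label{eq_chain}
P_0=1,\qquad\dist(P_{j-1},P_j)\leq L,\qquad Q_{t_j}(H,P_j)\leq A.
\end{equation}
\end{prop}

\begin{proof}
Let $H_P$ be the family of Lemma \ref{lem_start} at scale $t_J$. We construct continuous maps $\Phi_j:\Pcal\to\Pcal$ by descending induction, starting from $\Phi_J=\mathrm{id}$. Put
\[
Z_j=\{P:\Phi_i(P)\in\Pcal_{t_i}\text{ for }j\leq i\leq J\},
\]
a compact set. We require that
\[
\dist(\Phi_{j-1},\Phi_j)\leq L\ \text{ on }\Pcal,\qquad
Q_{t_{j-1}}(H_P,\Phi_{j-1}(P))\leq A\ \text{ for }P\in Z_j.
\]

Suppose that $\Phi_j$ has been constructed. At each point of $Z_j$, Proposition \ref{prop_step} provides a value $P'$ that satisfies both requirements strictly. The constant choice $P'$ then satisfies them in a neighbourhood of that point. On $\Pcal\setminus Z_j$, the choice $\Phi_j$ satisfies them. Both requirements are convex conditions on the value chosen, so a partition of unity glues these choices into a map $\Phi_{j-1}$.

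The map $\Phi_0$ moves every point by at most $JL$. Its linear homotopy to the identity is therefore proper. Since $\Pcal$ is homeomorphic to a Euclidean space, $\Phi_0$ has degree one and is onto. Choose $P$ with $\Phi_0(P)=1$, and put $P_j=\Phi_j(P)$. By \eqref{eq_theta},
\[
\dist(P_j,1)\leq jL\leq\kappa\log t_j.
\]
So $P$ belongs to every $Z_j$, and $H=H_P$ satisfies \eqref{eq_chain}.
\end{proof}

Now let $J\to\infty$. On any fixed ball, \eqref{eq_chain} bounds the norms of the $s_j$ and of $h$ independently of $J$. For $s\in\Gamma$, some nonzero multiple $fs$ is a combination of the $s_j$. Thus $\log|s|\leq c-\log|f|$, and the mean value inequality bounds $|s|$ locally.

In local frames, the metrics are therefore bounded above. Their determinants are bounded below where $h\neq0$, hence locally everywhere by Harnack's inequality. A diagonal subsequence converges to a smooth HYM metric $H$ on $M$, together with an infinite sequence $(P_j)$ satisfying \eqref{eq_chain}.

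\subsection{Behaviour at infinity}
Put $g_j=P_j^{1/2}$. For fixed $i\geq0$, the elements $g_j^{-1}P_{j+i}g_j^{-1}$ stay within distance $iL$ of $1$. Given any sequence $j\to\infty$, pass to a subsequence along which they converge, for every $i$, to some $p_i\in\Pcal$. Note that $p_0=1$.

Apply Proposition \ref{prop_compact} at each of the scales $t_{j+i}$. After a further extraction, the Gram matrices of the $S_{t_j}g_jv_l$ converge on all of $C^\circ$ to those of a HYM metric $H_\infty$, with
\[
\dist(H_\infty,H_0p_i^{-1})\leq\Lambda\quad\text{on }C^\circ\cap B_{\theta^{-i}/2}.
\]
Comparing with $i=0$ gives $\dist(p_i,1)\leq2\Lambda$ for all $i$. This has two consequences.

First, $\dist(H_\infty,H_0)\leq3\Lambda$ on $C^\circ$. Lemma \ref{lem_flat}, applied on larger and larger balls with arbitrary $\varepsilon$, shows that $H_\infty=H_0q$ for some $q\in\Pcal$. This metric is isomorphic to $H_0$. Every large $t$ is within a bounded factor of some $t_j$, so the statement on the tangent cone follows.

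Second, $\limsup_j\dist(P_j,P_{j+i})\leq2\Lambda$ for every $i$. Hence $\dist(P_j,1)=o(j)$, and \eqref{eq_chain} gives
\begin{equation}\label{eq_subpoly}
\sum_l|S_tv_l|_H^2+|h_t|_H^2\leq t^{o(1)}\quad\text{on }B_1^t.
\end{equation}

We deduce the growth orders. Choose $I$ so that $f:=h(s_I)$ has degree $a+e_I$. Then $h_\infty(v_I)\neq0$, so the $v_j$, $j\in I$, are independent over $R_C$. It follows that
\[
\deg\sum_{j\in I}c_js_j=\max_{j\in I}(\deg c_j+e_j),\qquad
\deg\phi=\max_{j\in I}(\deg\phi(s_j)-e_j).
\]
For $j\in I$, let $\phi_j=\pm h(s_{I\setminus j}\wedge\cdot\,)$, with the sign chosen so that $\phi_j(s_j)=f$. It has degree $\deg f-e_j$. Cramer's rule gives
\[
fs=\sum_{j\in I}\phi_j(s)s_j,\qquad f\phi=\sum_{j\in I}\phi(s_j)\phi_j.
\]
By \eqref{eq_subpoly}, we get $\log|s_t|_H\leq o(\log t)-\log|f_t|$ on $B_1^t$. The mean value inequality and \eqref{eq_logf} yield $d_H(s)\leq\deg s$. In the same way, $d_H(\phi)\leq\deg\phi$.

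Finally, each nonzero $s$ or $\phi$ belongs to a pair with $\deg\phi(s)=\deg\phi+\deg s$: pair $s$ with a suitable $\phi_j$, or $\phi$ with a suitable $s_j$. Since $\deg\phi(s)\leq d_H(\phi)+d_H(s)$, both upper bounds are equalities. This proves part (1).

\subsection{Semistability}
Let $F$ now be arbitrary, and suppose that a HYM metric $H$ induces the filtration. We use Lemma \ref{lem_frames}(1) with $g=1$.

The frame vectors have norm at most $t^{o(1)}$. So do the dual frame vectors, after multiplication by $f_t$ for a suitable $f\neq0$, because they then become rescaled elements of $\Gamma^*$. The local mean value inequality removes this factor. Thus in these frames, locally uniformly on $C^\circ$,
\begin{equation}\label{eq_twosided}
t^{-o(1)}\leq H\leq t^{o(1)}.
\end{equation}

Let $S\subset F$ be a saturated graded submodule of rank $l$. Choose $l$ independent homogeneous elements of $S\cap\gr\Gamma$. Let $\sigma_\infty$ be their wedge product, $e$ its degree and $Z$ its divisor, so that $w(S)=e-\nu(Z)$. Let $\sigma$ be the wedge product of lifts of these elements to $\Gamma$, and put $\sigma_t=t^{-e}\delta_t^*\sigma$. The function $u=\log|\sigma|_H^2$ is subharmonic, and
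\begin{equation}\label{eq_upper}
\sup_{B(t)}u\leq(e+o(1))\log t^2.
\end{equation}

Near a general point of $Z$, write $\sigma_\infty=\zeta\tau$, where $\zeta$ is a local equation of $Z$ and $\tau$ is holomorphic and nowhere zero. In the frames above, $\sigma_t=\zeta\tau+O(t^{-\kappa'})$ for some $\kappa'>0$. We claim that
\[
\log|\sigma_t|_H^2-\log|\zeta|^2-\log|\tau|_H^2\longrightarrow0\quad\text{in }L^1_{\mathrm{loc}}.
\]
Where $|\zeta|\geq t^{-\kappa'/2}$, the convergence is uniform by \eqref{eq_twosided}. The remaining set has polynomially small measure. The function has local $L^2$ norm $O(\log t)$, again by \eqref{eq_twosided} and because $\sigma_t$ converges to a nonzero holomorphic vector. The claim follows.

Since $\log|\tau|_H^2$ is subharmonic, the measure $\mu=\Delta u$ satisfies
\[
\liminf_{t\to\infty}t^{2-2n}\mu(B(t))\geq\mu_Z(B_1)=\nu(Z)\int_{B_1}\Delta\log r^2=2\nu(Z)\vol(L^\circ).
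\]
Let $G$ be the Green function of $M$, with pole at a point $x_0$ where $u$ is finite. By Colding-Minicozzi \cite{CM97}, $G$ is asymptotic to $t^{2-2n}/((2n-2)\vol L^\circ)$ at distance $t$. The Green function of the domain $\{G>\varepsilon\}$ is $G-\varepsilon$. Taking $\varepsilon=t^{2-2n}$, we obtain
\[
\sup_{\{G>\varepsilon\}}u\geq u(x_0)+\int_\varepsilon^\infty\mu(\{G>y\})\,dy\geq(\nu(Z)-o(1))\log t^2.
\]
The domain lies in $B(ct)$, so \eqref{eq_upper} gives $e\geq\nu(Z)$. Thus $w(S)\geq0$. Saturation does not increase the weight, and part (2) is proved. \qed

\section{An example}\label{sec_example}

Let $p\geq3$ and $n=2p$. The metric of \cite{Sze19,CR21} is constructed on
\[
M=\Big\{z=\sum_{i=1}^px_iy_i\Big\}\simeq\Cbb^{2p},\qquad\deg z=1,\qquad\deg x_i=\deg y_i=1+\frac1{2p-2}.
\]
It is asymptotic to $C=\Cbb_z\times\{\sum x_iy_i=0\}$, which is singular along the $z$-axis.

The functions $x_1,\dots,x_p,1+z$ have no common zero on $M$. So the module with generators $u_0,\dots,u_p$ and the single relation
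\[
(1+z)u_0+\sum_{i=1}^px_iu_i=0
\]
defines a vector bundle $E$ of rank $p$. Give $u_1,\dots,u_p$ the degree $1/p$, and $u_0$ the degree $1/p+1/(2p-2)$. Then
\[
F=\gr\Gamma=R_C^{p+1}\Big/\Big(zu_0+\sum x_iu_i\Big).
\]

\begin{prop}
The module $F$ is reflexive, of weight zero, and stable.
\end{prop}

\begin{proof}
The ring $R_C$ is Cohen-Macaulay, and the ideal $(z,x_1,\dots,x_p)$ has height $p$. So the Koszul complex of the relation is exact in degrees less than $p$. For $l\leq p-2$, it identifies $\Lambda^lF$ with the kernel of a map between free modules, which is reflexive. In particular $F$ is reflexive. The degrees of the generators add up to the degree of the relation, so $w(F)=0$.

The quadric has rank at least six, so $R_C$ is factorial. A graded submodule $S$ of rank $l$ thus gives a nonzero element of $(\Lambda^lF)^{**}$ of degree $w(S)$. For $l\leq p-2$, this module is generated in positive degrees.

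For $l=p-1$, it is isomorphic to $F^*$. An element of $F^*$ of nonpositive degree sends each $u_i$ to a function of degree less than $1$, that is, to a constant. The relation forces all these constants to vanish. Hence $w(S)>0$ in every case.
\end{proof}

The module $F$ fails to be locally free exactly along the $p$-plane $\{z=x_1=\dots=x_p=0\}$. Corollary \ref{main_example} now follows from Theorem \ref{main_manifold}(1). For the resulting metric, the sections $u_1,\dots,u_p$ have growth order $1/p$.

\end{document}
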